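# Five-cycles in the hypergraphs behind optimal locally recoverable codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Xing and Yuan showed that Vandermonde-type optimal locally recoverable codes correspond to hypergraphs without short Berge cycles. For minimum distance 11 and 12, the hypergraph must have girth six, and so it has $O(q^{3/2})$ hyperedges on $q$ vertices. A conjecture of Verstraëte predicts that the exponent $3/2$ is attained. On the other hand, in dense graphs many edge-disjoint triangles force polynomially many 5-cycles. The corresponding statement for sparse hypergraphs with few 4-cycles would refute the conjecture.

We prove that this sparse statement is false in every uniformity. For every small $\delta>0$, we construct linear triangle-free hypergraphs with $q^{3/2-\delta}$ hyperedges, at most $q^{2-\delta}$ cycles of length four, and at most $q^{5/2-\sqrt\delta/3}$ cycles of length five. The proof replaces the single positive definite form of Behrend's construction by a positive semidefinite form that depends on the cycle. We do not settle Verstraëte's conjecture, or the conjecture of Xing and Yuan on the length of optimal codes.

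## 1 Introduction

A code has locality $r$ if each coordinate of a codeword is determined by at most $r$ other coordinates. A locally recoverable code (LRC for short) of length $n$, dimension $k$, locality $r$ and minimum distance $d$ satisfies
$$d\le n-k-\left\lceil \frac kr\right\rceil+2$$
by [GHSY]. It is called optimal when equality holds. A basic question is how long an optimal LRC over $\mathbb F_q$ can be.

### 1.1 Known results

Guruswami, Xing and Yuan [GXY] bounded the length of an optimal linear LRC with $d\ge5$ by $O(dq^{3+4/(d-4)})$. They also constructed optimal codes of super-linear length.

Xing and Yuan [XY] conjectured that the length is at most $q^{1+O(1/d)}$. For $r\ge d-2$, they proved that a Vandermonde-type parity-check matrix has the optimal distance exactly when its blocks form an $(r+1)$-uniform hypergraph on $\mathbb F_q$ with no Berge cycle of length at most $t=\lfloor (d-1)/2\rfloor$.

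Verstraëte [V] conjectured that the largest such hypergraph has $q^{1+1/\lfloor t/2\rfloor-o(1)}$ hyperedges (see also [SV]). For $t=3$, this is true by [RS, EFR]. This paper concerns the next odd case, $t=5$, which corresponds to $d=11,12$. Here the conjectured value is $q^{3/2-o(1)}$, and Parvatov [P] gave a construction with $q^{11/8-o(1)}$ hyperedges in every uniformity.

From above, Conlon, Fox, Sudakov and Zhao [CFSZ] proved the bound $o(q^{3/2})$ in uniformity at least three. Their tool is a sparse removal lemma: a graph on $q$ vertices with $o(q^2)$ copies of $C_4$ and $o(q^{5/2})$ copies of $C_5$ can be made $\{C_3,C_5\}$-free by deleting $o(q^{3/2})$ edges.

Bounds in removal lemmas are usually far from polynomial, but passing from triangles to 5-cycles is an exception. Improving a result of Csaba [Cs], Gishboliner, Shapira and Wigderson [GSW] proved that a graph with $\varepsilon q^2$ edge-disjoint triangles has $\varepsilon^{O(1)}q^5$ copies of $C_5$ once $q$ is large. This suggests the following sparse analogue.

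> **(P)** There is a constant $C$ such that, for small $\varepsilon$ and $q\ge\varepsilon^{-C}$, the following holds. Every $(r+1)$-uniform hypergraph on $q$ vertices with at least $\varepsilon q^{3/2}$ hyperedges, no Berge 2-cycles or 3-cycles, and at most $q^2$ Berge 4-cycles has at least $\varepsilon^Cq^{5/2}$ Berge 5-cycles.

If (P) were true, hypergraphs of girth six would have $O(q^{3/2-1/C})$ hyperedges. This would disprove Verstraëte's conjecture. It would also bound the length of Vandermonde-type optimal LRCs with $d=11,12$ by $O(q^{3/2-1/C})$.

### 1.2 Our results, comparison and a conjecture

Our main result shows that (P) fails.

**Theorem 1.1.** *Let $r\ge2$.*

**(i)** *For every sufficiently small $\delta>0$ and all large $q$, there is an $(r+1)$-uniform hypergraph on $q$ vertices with no Berge 2-cycles or 3-cycles that has*

- *at least $q^{3/2-\delta}$ hyperedges,*
- *at most $q^{2-\delta}$ Berge 4-cycles, and*
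- *at most $q^{5/2-\sqrt\delta/3}$ Berge 5-cycles.*

**(ii)** *For every $C$, there are arbitrarily small $\varepsilon>0$ with the following property. For all large $q$, there is an $(r+1)$-uniform hypergraph on $q$ vertices with no Berge 2-cycles or 3-cycles that has*

- *at least $\varepsilon q^{3/2}$ hyperedges,*
- *at most $\varepsilon q^2$ Berge 4-cycles, and*
- *at most $\varepsilon^Cq^{5/2}$ Berge 5-cycles.*

Part (i) is a consequence of Verstraëte's conjecture, and we prove it unconditionally. For comparison, a random hypergraph with $q^{3/2-\delta}$ hyperedges has about $q^{5/2-5\delta}$ Berge 5-cycles, and (P) would allow a saving of only $q^{O(\delta)}$.

Part (ii) shows that (P) fails even if $q$ is arbitrarily large in terms of $\varepsilon$. In particular, the theorem of [GSW] does not extend to sparse graphs under the hypothesis of (P) on 4-cycles (Corollary 5.2).

The theorem falls short of the two conjectures above. Our hypergraphs still contain 4-cycles and 5-cycles, so they do not give longer optimal codes; Corollary 5.3 states what they give for codes. We also leave open whether a polynomial bound holds when 4-cycles are forbidden altogether.

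We expect that the square root in part (i) is of the right order.

**Conjecture 1.2.** *In part (i) of Theorem 1.1, the term $\sqrt\delta/3$ cannot be replaced by $C_r\sqrt\delta$ if the constant $C_r$ is large enough.*

Unlike (P), this statement is compatible with our construction. It would still imply a power saving for hypergraphs of girth six.

### 1.3 Our techniques

As in [RS, EFR], the hypergraph comes from a set $A$ in an abelian group, and its cycles come from solutions of linear equations in $A$. We take $A$ to be a rounded graph of a quadratic map $x\mapsto B(x,x)$. Apart from equations that Behrend's sphere [B] rules out, a 4-cycle leads to $B(s,u)\approx0$, and a 5-cycle leads to $2B(s,u)\approx\pm B(w,w)$.

We choose $B(x,x)=XX^T$, where $X$ is a matrix that depends linearly on $x$ and has slightly more rows than columns. The 5-cycle equation becomes
$$SU^T+US^T\approx\pm WW^T .$$
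Multiplying on both sides by a basis of the left kernel of $U$ removes the left-hand side. Positivity then forces $W$ to have approximately the same left kernel as $U$. With $b$ columns and $j$ extra rows, this imposes $jb$ conditions on a 5-cycle at a cost of only $O(j^2+b)$ extra coordinates. The gap between these two numbers produces the square root.

The certificate of positivity depends on $U$, and hence on the cycle. Similar certificates occur as positive semidefinite stresses in rigidity theory [Co] and as supporting hyperplanes of neighborly embeddings [KW]. No result from those papers is needed here.

### 1.4 Organization

Section 2 recalls the link between codes and hypergraphs and classifies the equations that arise from short cycles. Section 3 proves the volume estimates for a random quadratic map. Section 4 turns them into a set of lattice points. Section 5 proves Theorem 1.1 and derives its consequences for graphs and codes.

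## 2 Preliminaries

### 2.1 Locally recoverable codes

Let $r\ge d-2$, and let $A_1,\dots,A_m$ be subsets of $\mathbb F_q$ of size $r+1$. The associated Vandermonde-type code has one coordinate $c_{i,\alpha}$ for each pair $(i,\alpha)$ with $\alpha\in A_i$. It is defined by
$$\sum_{\alpha\in A_i}c_{i,\alpha}=0\quad(1\le i\le m),\qquad \sum_{i=1}^m\sum_{\alpha\in A_i}c_{i,\alpha}\alpha^h=0\quad(1\le h\le d-2).\tag{1}$$
It has length $m(r+1)$ and locality $r$. Its coordinates are the edges of the incidence graph between the sets $A_i$ and the elements of $\mathbb F_q$.

The next lemma restates the criterion of [XY] in a form suitable for counting.

**Lemma 2.1.** *The minimal supports of size at most $d-1$ of nonzero codewords are exactly the cycles of length at most $d-1$ in the incidence graph.*

*Proof.* Adding the local checks gives the second equation in (1) for $h=0$. Consider a codeword of weight at most $d-1$. Any $d-1$ columns of a Vandermonde matrix with $d-1$ rows and distinct nodes are independent. Hence $\sum_i c_{i,\alpha}=0$ for each $\alpha$.

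Together with the local checks, this shows that the support has no vertex of degree one, so it contains a cycle. Conversely, placing $1$ and $-1$ alternately along a cycle gives a codeword. ∎

### 2.2 Hypergraphs and linear equations

A *closed walk of length $t$* in a hypergraph is a cyclic sequence $v_1,E_1,\dots,v_t,E_t$ of vertices and hyperedges, where $v_i\ne v_{i+1}$ and both lie in $E_i$. It is a *Berge $t$-cycle* if its vertices are distinct and its hyperedges are distinct. Berge $t$-cycles correspond to cycles of length $2t$ in the incidence graph.

A *pattern* is a tuple $\mathbf c=(c_1,\dots,c_t)$ of nonzero integers with sum zero, where $2\le t\le5$. We call it *convex* if one entry has sign opposite to all the others. Every pattern of length 2 or 3 is convex. Put
$$W_{\mathbf c}=\Big\{y\in\mathbb R^t:\ \sum_i c_iy_i=0\Big\}.$$

**Lemma 2.2.** *Let $\mathbf c$ be a pattern.*

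**(i)** *If $\mathbf c$ is convex and $x_1,\dots,x_t$ are points of a Euclidean sphere with $\sum c_ix_i=0$, then $x_1=\dots=x_t$.*

**(ii)** *If $\mathbf c$ is not convex and $t=4$, there are linear coordinates $(z,s,u)$ on $W_{\mathbf c}$ in which $\sum c_iy_i^2=2su$.*

**(iii)** *If $\mathbf c$ is not convex and $t=5$, there are linear coordinates $(z,s,u,w)$ on $W_{\mathbf c}$ in which $\sum c_iy_i^2=2su\pm w^2$.*

*Proof.* In (i), one of the points is a convex combination of the others with positive weights. The claim follows from the strict convexity of a ball.

In (ii) and (iii), the form $\sum c_iy_i^2$ on $\mathbb R^t$ has signature $(2,2)$, $(3,2)$ or $(2,3)$. The all-one vector $\mathbf 1$ is isotropic, and its orthogonal complement is $W_{\mathbf c}$. Therefore the form induced on $W_{\mathbf c}/\langle\mathbf 1\rangle$ is nondegenerate, with signature $(1,1)$, $(2,1)$ or $(1,2)$ respectively. Sylvester's law of inertia gives the required coordinates. ∎

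## 3 Volume estimates for a random quadratic map

Fix a large integer $j$, and put
$$b=j^2,\qquad a=b+j,\qquad \ell=\frac{a(a+1)}2,$$
$$\kappa=\sum_{i=1}^a\min(i-1,b-1)=\binom b2+j(b-1),\qquad f=\kappa+3 .$$
A direct calculation gives
$$e:=\ell-f=\frac32(j^2+j)-3,\qquad f+\ell=j^4+O(j^3),\qquad jb\le\kappa.\tag{2}$$

In (2), the implied constant is absolute. From now on, implied constants may depend on $j$ and $r$. We write $|x|$ for the Euclidean norm of a vector and $\|Z\|$ for the largest absolute value of an entry of a matrix. A *Gaussian matrix* has independent standard normal entries.

Let $U$ be an $a\times b$ matrix with rows $u_1,\dots,u_a$. For $2\le i\le a$, put
$$I_i=\{h:\ \max(1,i-b+1)\le h\le i-1\}.$$
Let $\Delta_i(U)$ be the volume of the parallelepiped spanned by the rows $u_h$ with $h\in I_i$, and let $\Delta(U)=\prod_i\Delta_i(U)$. Note that $\sum_i|I_i|=\kappa$.

**Lemma 3.1.** *Suppose that $\Delta(U)>0$, and let $S$ be a Gaussian $a\times b$ matrix. For every $a\times a$ matrix $Z$ and every $\eta>0$,*
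$$\Pr\big[\|SU^T+US^T-Z\|\le\eta\big]\le\frac{(2\eta)^\kappa}{\Delta(U)} .$$

*Proof.* Reveal the rows $s_1,\dots,s_a$ of $S$ in order. The $(i,h)$ entry of $SU^T+US^T$ is $\langle s_i,u_h\rangle+\langle s_h,u_i\rangle$.

For $h\in I_i$, the second term is known before $s_i$ is revealed. The vector $(\langle s_i,u_h\rangle)_{h\in I_i}$ is normal, and its covariance matrix has determinant $\Delta_i(U)^2$. Its density is therefore at most $1/\Delta_i(U)$.

Thus the conditions on the entries $(i,h)$ with $h\in I_i$ hold with conditional probability at most $(2\eta)^{|I_i|}/\Delta_i(U)$. Multiplying over $i$ proves the lemma. ∎

**Lemma 3.2.** *If $U$ is a Gaussian $a\times b$ matrix, then $\mathbb E\,\Delta(U)^{-1}<\infty$.*

*Proof.* Let $d_{h,m}$ be the distance from $u_h$ to the span of the $m$ rows immediately before it. If there are fewer than $m$ earlier rows, use all of them.

Expand each $\Delta_i(U)$ by Gram–Schmidt orthogonalization. The factor that belongs to $u_h$ is $d_{h,m}$ with $m=h-i+b-1$. For fixed $h$, different values of $i$ give different values of $m$ in $\{0,\dots,b-2\}$. Hence
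$$\Delta(U)^{-1}\le\prod_{h=1}^aF_h,\qquad\text{where}\quad F_h=\prod_{m=0}^{b-2}\min(1,d_{h,m})^{-1}.$$

Condition on $u_1,\dots,u_{h-1}$. Choose an orthonormal basis of $\mathbb R^b$ such that, for each $m\le b-2$, its first $m$ vectors span a space containing the rows used in the definition of $d_{h,m}$. The coordinates $g_1,\dots,g_b$ of $u_h$ in this basis are independent standard normal variables.

Put $\gamma_i=\min(1,|g_i|)$. For $0\le m\le b-2$, we have
$$\min(1,d_{h,m})\ge\max(\gamma_{m+1},\gamma_b)\ge\gamma_{m+1}^{1-1/b}\,\gamma_b^{1/b}.$$
Therefore $F_h\le\prod_{i=1}^b\gamma_i^{-(1-1/b)}$. The right-hand side has a finite expectation that does not depend on the earlier rows. Applying this for $h=a,a-1,\dots,1$ completes the proof. ∎

Now let $L$ be a random linear map from $\mathbb R^f$ to the space of $a\times b$ matrices. It sends the standard basis vectors to independent Gaussian matrices. By rotation invariance, it sends any orthonormal vectors to independent Gaussian matrices. Define the symmetric bilinear map
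$$B(x,x')=\tfrac12\big(L(x)L(x')^T+L(x')L(x)^T\big).$$
Its values are symmetric $a\times a$ matrices, which form a space of dimension $\ell$.

Fix $R>0$. With all vectors ranging over the ball of radius $R$ in $\mathbb R^f$, put
$$V_4(\eta)=\operatorname{vol}\{(u,s):\ \|2B(s,u)\|\le\eta\},$$
$$V_5^\pm(\eta)=\operatorname{vol}\{(u,w,s):\ \|2B(s,u)\pm B(w,w)\|\le\eta\}.$$

**Theorem 3.3.** *For all $\eta>0$,*
$$\mathbb E\,V_4(\eta)=O_R(\eta^\kappa)\qquad\text{and}\qquad\mathbb E\,V_5^\pm(\eta)=O_R\big(\eta^{\kappa+j^3/2}\big).$$

*Proof.* We first treat $V_5^\pm$. Fix linearly independent vectors $u,w,s$, and put
$$\rho_1=|u|,\qquad\rho_2=\operatorname{dist}(w,\langle u\rangle),\qquad\rho_3=\operatorname{dist}(s,\langle u,w\rangle).$$
By Gram–Schmidt orthogonalization, there are independent Gaussian matrices $G_1,G_2,G_3$ and constants $\alpha,\beta,\gamma$ such that
$$L(u)=\rho_1G_1,\qquad L(w)=\alpha G_1+\rho_2G_2,\qquad L(s)=\beta G_1+\gamma G_2+\rho_3G_3 .$$
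Let $\mathcal E$ be the event $\|2B(s,u)\pm B(w,w)\|\le\eta$. We reveal $G_1$, $G_2$ and $G_3$ in this order.

The matrix $G_1$ has $a=b+j$ rows and $b$ columns. Hence there is a $j\times a$ matrix $P$ with orthonormal rows, depending only on $G_1$, such that $PG_1=0$. It follows that
$$PB(s,u)P^T=0,\qquad PB(w,w)P^T=\rho_2^2\,(PG_2)(PG_2)^T .$$
Taking traces, we see that $\mathcal E$ implies
$$\rho_2^2\sum_{i,h}(PG_2)_{ih}^2=O(\eta).\tag{3}$$
Given $G_1$, the matrix $PG_2$ is a Gaussian $j\times b$ matrix. So (3) holds with conditional probability $O\big((\sqrt\eta/\rho_2)^{jb}\big)$.

Given $G_1$ and $G_2$, the event $\mathcal E$ has the form
$$\big\|\rho_1\rho_3\,(G_3G_1^T+G_1G_3^T)-Z\big\|\le\eta$$
for a fixed matrix $Z$. By Lemma 3.1, its conditional probability is at most $(2\eta/\rho_1\rho_3)^\kappa/\Delta(G_1)$.

We multiply the two bounds and average over $G_1$ using Lemma 3.2. This gives
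$$\Pr[\mathcal E]=O\big(\eta^{\kappa+jb/2}\,\rho_1^{-\kappa}\rho_2^{-jb}\rho_3^{-\kappa}\big).$$

It remains to integrate over $s$, then $w$, then $u$. The quantities $\rho_3,\rho_2,\rho_1$ are distances to subspaces of codimension $f-2$, $f-1$ and $f$. These codimensions exceed the exponents $\kappa$, $jb$ and $\kappa$ respectively, because $f=\kappa+3$ and $jb\le\kappa$. All three integrals over the ball of radius $R$ are therefore uniformly bounded. Since $jb=j^3$, the bound on $V_5^\pm$ follows.

For $V_4$, omit $w$ and $G_2$, and put $\rho_3=\operatorname{dist}(s,\langle u\rangle)$. Lemmas 3.1 and 3.2 bound the probability by $O(\eta^\kappa\rho_1^{-\kappa}\rho_3^{-\kappa})$. This is integrable for the same reason. ∎

## 4 A random construction

We now pass from volumes to lattice points.

**Theorem 4.1.** *For every large integer $N$, there is a set $A\subseteq\mathbb Z^{f+\ell}$ with $|A|\ge N^{f-2}/f$, all of whose coordinates are $O(N)$, with the following property. Let $\mathbf c$ be a pattern with entries of absolute value at most $r$, and consider*
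$$c_1\mathbf a_1+\dots+c_t\mathbf a_t=0,\qquad\mathbf a_1,\dots,\mathbf a_t\in A.\tag{4}$$

**(i)** *If $\mathbf c$ is convex, every solution has $\mathbf a_1=\dots=\mathbf a_t$.*

**(ii)** *If $t=4$, there are $O(N^{2f+3})$ solutions.*

**(iii)** *If $t=5$, there are $O(N^{3f+3-j^3/2})$ solutions.*

*Proof.* On $\{1,\dots,N\}^f$, the function $|x|^2$ takes at most $fN^2$ values. Hence some sphere contains a subset $X$ of this box with $|X|\ge N^{f-2}/f$.

Choose $C_0=C_0(j)$ such that, with probability at least $1/2$,
$$\|B(x,x')\|\le C_0|x||x'|\quad\text{for all }x,x'\in\mathbb R^f.\tag{5}$$
Suppose that $L$ satisfies (5). Let $y(x)\in\mathbb Z^\ell$ consist of the entries of $B(x,x)/N$ on and above the diagonal, each rounded down. Put
$$A=\{(x,y(x)):\ x\in X\}.$$
All coordinates of $A$ are $O(N)$. A solution of (4) is determined by points $x_1,\dots,x_t\in X$ that satisfy
$$\sum_ic_ix_i=0,\qquad\Big\|\sum_ic_iB(x_i,x_i)\Big\|\le5rN.\tag{6}$$

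Part (i) follows from Lemma 2.2(i). A convex pattern thus has only $|A|\le N^f$ solutions, which is within the bounds of (ii) and (iii) for large $j$. Assume from now on that $\mathbf c$ is not convex.

Regard a solution of (6) as a point of the Euclidean space $W_{\mathbf c}\otimes\mathbb R^f$, which has dimension $(t-1)f$. Distinct solutions are at distance at least $1$. The open balls of radius $1/2$ around them in this space are therefore disjoint. By (5), every point of these balls satisfies
$$|x_i|=O(N)\quad(1\le i\le t),\qquad\Big\|\sum_ic_iB(x_i,x_i)\Big\|=O(N).$$

Divide by $N$ and apply the coordinates of Lemma 2.2 in each of the $f$ components. Since $B$ is symmetric and bilinear, the sum $\sum c_iB(x_i,x_i)$ becomes $2B(s,u)$ for $t=4$ and $2B(s,u)\pm B(w,w)$ for $t=5$.

After this scaling, all the vectors $z,s,u,w$ have length at most $R$, and the sum has norm at most $\eta=C_1/N$. The constants $R$ and $C_1$ depend only on $j$ and $r$, and not on $L$. Comparing volumes, the number of solutions is
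$$O\big(N^{3f}V_4(\eta)\big)\quad\text{for }t=4,\qquad O\big(N^{4f}V_5^\pm(\eta)\big)\quad\text{for }t=5 .$$

By Markov's inequality, each of $V_4(\eta)$, $V_5^+(\eta)$ and $V_5^-(\eta)$ exceeds eight times its mean with probability at most $1/8$. So there is a map $L$ that satisfies (5) and for which none of the three does. Theorem 3.3 and the identity $\kappa=f-3$ now give (ii) and (iii). ∎

## 5 The connection with extremal graph theory

Let $A$ be the set given by Theorem 4.1. Choose an integer $M=\Theta(N)$ that exceeds $5r$ times the absolute value of every coordinate of $A$. Put $G=(\mathbb Z/M\mathbb Z)^{f+\ell}$.

Define an $(r+1)$-uniform hypergraph $H_N$ on the vertex set $\{0,\dots,r\}\times G$. Its hyperedges are
$$E(g,\mathbf a)=\{(i,\,g+i\mathbf a):\ 0\le i\le r\},\qquad g\in G,\ \mathbf a\in A.$$
These $|G||A|$ hyperedges are distinct. We call $\mathbf a$ the *label* of $E(g,\mathbf a)$. A hyperedge is determined by its label and any one of its vertices.

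**Lemma 5.1.** *The hypergraph $H_N$ has no Berge 2-cycles or 3-cycles. The number $w_t$ of its closed walks of length $t$ satisfies*
$$w_2,\,w_3=O(|G||A|),\qquad w_4=O\big(|G|N^{2f+3}\big),\qquad w_5=O\big(|G|N^{3f+3-j^3/2}\big).$$

*Proof.* Consider a closed walk $v_1,E_1,\dots,v_t,E_t$ with $t\le5$. Let $i_h$ be the first coordinate of $v_h$, and let $\mathbf a_h$ be the label of $E_h$. Consecutive vertices have different first coordinates. Hence the numbers $c_h=i_{h+1}-i_h$ form a pattern with entries of absolute value at most $r$.

Since the walk is closed, $\sum c_h\mathbf a_h=0$ in $G$. By the choice of $M$, this equation also holds over the integers. The walk is determined by $v_1$, the numbers $i_h$ and the labels. The bounds on $w_t$ therefore follow from Theorem 4.1.

If $t\le3$, the pattern is convex, so all the labels are equal. Consecutive hyperedges then coincide, and the walk is not a Berge cycle. ∎

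*Proof of Theorem 1.1(i).* Take $j=\lceil\delta^{-1/2}\rceil$. Choose the largest $N$ for which $H_N$ has at most $q$ vertices, and add isolated vertices. Then
$$q=\Theta(|G|)=\Theta(N^{2f+e}).$$
By Theorem 4.1 and Lemma 5.1, the hypergraph has

- $\Omega(qN^{f-2})=\Omega\big(q^{3/2}N^{-e/2-2}\big)$ hyperedges,
- $O(qN^{2f+3})=O\big(q^2N^{3-e}\big)$ Berge 4-cycles, and
- $O\big(qN^{3f+3-j^3/2}\big)=O\big(q^{5/2}N^{-j^3/2}\big)$ Berge 5-cycles.

By (2), as $\delta\to0$ we have
$$\frac{e/2+2}{2f+e}\sim\frac34\,\delta,\qquad\frac{e-3}{2f+e}\sim\frac32\,\delta,\qquad\frac{j^3/2}{2f+e}\sim\frac12\sqrt\delta .$$
The three claimed bounds follow when $\delta$ is small and $q$ is large. ∎

*Proof of Theorem 1.1(ii).* Choose $j\ge2C$ large enough that $e+14\le2j^2$. Fix a large $N$, and put $\varepsilon=N^{-j^2}$. Then
$$N^{e+13}\le\varepsilon^{-2}/N.\tag{7}$$
Now let $q\to\infty$.

Replace each vertex of $H_N$ by $\mu=\lfloor q/((r+1)|G|)\rfloor$ copies. Each hyperedge then gives $\mu^{r+1}$ candidate hyperedges. Put
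$$D=4(r+1)\varepsilon\sqrt q,\qquad p=\frac{D}{|A|\mu^r}.$$
For large $q$, we have $p\le1$. Keep each candidate independently with probability $p$.

The expected number of hyperedges is $|G|\mu D=(4+o(1))\varepsilon q^{3/2}$. By Chebyshev's inequality, with probability $1-o(1)$ there are at least $3\varepsilon q^{3/2}$ of them.

Let $Y_t$ be the number of Berge $t$-cycles. Each of them projects to a closed walk of $H_N$, and each closed walk has at most $\mu^{tr}$ lifts. The hyperedges of a Berge cycle are distinct, so
$$\mathbb E\,Y_t\le w_t\,\mu^{tr}p^t=w_t\,(D/|A|)^t .$$
In particular, $\mathbb E\,Y_2=o(q^{3/2})$. Using Lemma 5.1, the bound $|A|=\Omega(N^{f-2})$ and (7), we also get
$$\begin{aligned}
\mathbb E\,Y_3&=O\big(N^{e+4}\varepsilon^3q^{3/2}\big)=O\big(\varepsilon q^{3/2}/N\big),\\
\mathbb E\,Y_4&=O\big(N^{e+11}\varepsilon^4q^2\big)=O\big(\varepsilon^2q^2/N\big),\\
\mathbb E\,Y_5&=O\big(N^{e+13-j^3/2}\varepsilon^5q^{5/2}\big)=O\big(\varepsilon^{3+j/2}q^{5/2}/N\big).
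\end{aligned}$$
The implied constants here do not depend on $N$ or $q$.

By Markov's inequality, there is an outcome with at least $3\varepsilon q^{3/2}$ hyperedges in which $Y_t\le8\,\mathbb E\,Y_t$ for $t=2,3,4,5$. If $N$ was chosen large enough, then
$$Y_2+Y_3\le\varepsilon q^{3/2},\qquad Y_4\le\varepsilon q^2,\qquad Y_5\le\varepsilon^Cq^{5/2}.$$
Delete one hyperedge from each Berge 2-cycle and 3-cycle, and add isolated vertices to reach $q$ vertices. This gives the required hypergraph. Since $N$ may be arbitrarily large, $\varepsilon$ may be arbitrarily small. ∎

For graphs, the result reads as follows.

**Corollary 5.2.** *For every $C$, there are arbitrarily small $\varepsilon>0$ such that, for all large $q$, some graph on $q$ vertices has at least $\varepsilon q^{3/2}$ edge-disjoint triangles, at most $\varepsilon q^2$ copies of $C_4$, and at most $\varepsilon^Cq^{5/2}$ copies of $C_5$.*

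*Proof.* Apply Theorem 1.1(ii) with $r=2$ and with $C+1$ in place of $C$. Replace each hyperedge by a triangle. These triangles are edge-disjoint, since there are no Berge 2-cycles.

If a cycle of the graph uses two edges of one of these triangles, the two edges are consecutive and can be replaced by the third. There are no Berge 2-cycles or 3-cycles. Hence every $C_4$ is a Berge 4-cycle, and every $C_5$ is either a Berge 5-cycle or one of the four such extensions of a Berge 4-cycle.

The number of copies of $C_5$ is thus at most $\varepsilon^{C+1}q^{5/2}+4\varepsilon q^2$. This is at most $\varepsilon^Cq^{5/2}$ for large $q$. ∎

Finally, we return to codes.

**Corollary 5.3.** *Let $d\in\{11,12\}$ and $r\ge d-2$, and let $\delta>0$ be sufficiently small. For every large prime power $q$, there is a code of the form (1) with length at least $q^{3/2-\delta}$ and minimum distance at least $8$. Its minimal supports of size less than $d$ consist of at most $q^{2-\delta}$ sets of size $8$ and at most $q^{5/2-\sqrt\delta/3}$ sets of size $10$.*

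*Proof.* Identify the vertices of the hypergraph in Theorem 1.1(i) with $\mathbb F_q$, take its hyperedges as the sets $A_i$, and apply Lemma 2.1. ∎
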